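# A short proof of the Kan and complicial conditions for the Street nerve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Loubaton proved that the Street nerve of a strict ω-category is a Kan complex, or a quasi-category, exactly when its cells of dimension >0, or >1, are weakly invertible. He also proved that marking the weakly invertible cells makes the nerve a saturated complicial set. We give a short direct proof of both theorems. The combinatorial part reduces to the identity $\partial c+c\partial=\mathrm{id}$ for the cone on the vertex of the horn.

## 1. Statement and background

All ω-categories are strict. We write $d_j^-,d_j^+$ for the $j$-source and $j$-target, and identify the signs $\pm$ with $\pm1$. The composite $v*_ju$ is defined when $d_j^-v=d_j^+u$, with lower-dimensional cells regarded as identities where necessary. For $m$-cells we put $v\circ u=v*_{m-1}u$. Any two $0$-cells count as parallel.

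A set $E$ of cells of positive dimension is an *invertibility set* if, for each $u:s\to t$ in $E$, it contains cells
$$\bar u:t\to s,\qquad \eta_u:1_s\to\bar u\circ u,\qquad \eta'_u:1_t\to u\circ\bar u .$$
A cell is *(weakly) invertible* if it lies in such a set. An ω-category is *$r$-trivial* if all its cells of dimension $>r$ are invertible.

An $n$-simplex of the Street nerve $NC$ is an ω-functor from the $n$th oriental to $C$ (see §3). For $n>0$ it is *marked* if it sends the top cell of the oriental to an invertible $n$-cell.

A face $\tau\subseteq[n]=\{0,\dots,n\}$ is *$k$-admissible* if it contains $\{k-1,k,k+1\}\cap[n]$. A simplicial set with marked simplices, including all the degenerate ones, is a *saturated complicial set* if it satisfies three conditions.

* **(H)** Every horn $\Lambda^k[n]$, $n\ge1$, whose $k$-admissible faces are marked has a marked filler.
* **(T)** If an $n$-simplex, $n\ge2$, has its $k$-admissible faces and its facets numbered $k\pm1$ (where they exist) marked, then its $k$th facet is marked.
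* **(S)** Let $Q=\{p,p+1,p+2,p+3\}\subseteq[n]$. If an $n$-simplex has all faces containing $\{p,p+2\}$ or $\{p+1,p+3\}$ marked, then all its faces containing at least two vertices of $Q$ are marked.

**Theorem A** (Loubaton [3]). *For an ω-category $C$ and $r\in\{0,1\}$, the following are equivalent.*

1. *$NC$ has fillers for the horns $\Lambda^2[m+1]$ for all $m>r$.*
2. *$NC$ is a Kan complex (if $r=0$) or a quasi-category (if $r=1$).*
3. *$C$ is $r$-trivial.*

**Theorem B** (Loubaton [3]). *$NC$ is a saturated complicial set. For any $r\geq 0$, all its simplices of dimension $>r$ are marked if and only if $C$ is $r$-trivial.*

In [3], condition (S) is stated with $Q$ at one end of $[n]$. We prove it for every position of $Q$.

### Previous work

Street defined the nerve [10] and proved the filler theorem for the marking by *identities* [11]. Verity characterised the resulting marked simplicial sets [12]. Steiner reproved Street's theorem using chain complexes and a pushout computation [9]. Saturated markings were treated for 1-categories by Riehl [6] and for 2-categories by Ozornova and Rovelli [5].

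I know of two treatments of weakly invertible cells in all dimensions. Loubaton's proof [3] develops a calculus of chains and a recursive decomposition algorithm based on loop-free orders. It then tracks which faces survive the recursion. For the converse, it proves theorems on the preservation of pushouts. Henry and Loubaton [1] generalise the complicial statement to a Quillen adjunction, after constructing left semi-model structures on marked ω-categories by means of Gray tensor products.

### What is new

The contribution is the proof. As in [3], we read a horn as an equation and solve it by dividing by invertible cells. There are three simplifications.

* The equation is written in closed form (Proposition 4), and admissibility of its coefficients is visible in the formula. This replaces the chain calculus, the algorithm and the analysis of its output.
* Conditions (H), (T) and (S) all follow from the full faithfulness of one functor between ordinary categories (Proposition 5).
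* Both converses come from one explicit map from a horn to a globe (Lemma 6), without any pushout theorem.

No model structure, tensor product or earlier filler theorem is used. The only imported result is the standard presentation of orientals and their horns by atoms, stated in §3.

Lemmas 1 and 2 are due to Lafont, Métayer and Worytkiewicz [2], and we include short proofs. Chain homotopies were used for thin fillers in cubical nerves by Steiner [8]. I have not compared Proposition 4 with the computations in [11], so I claim no priority for that formula taken by itself.

## 2. Invertible cells

**Lemma 1.** *Identities are invertible, and composites of invertible $m$-cells are invertible.*

*Proof.* The identities form an invertibility set.

Fix $j$, and consider all composites $v*_ju$ of invertible cells of a common dimension at least $j+2$. By interchange they form an invertibility set, with inverses $\bar v*_j\bar u$ and witnesses $\eta_v*_j\eta_u$ and $\eta'_v*_j\eta'_u$.

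Now consider all composites $v\circ u$ of invertible $m$-cells, for all $m\geq1$. Take $\bar u\circ\bar v$ as inverse. The witness
$$(\bar u*_{m-1}\eta_v*_{m-1}u)\circ\eta_u:\ 1\to\bar u\circ\bar v\circ v\circ u$$
is again such a composite, by the previous paragraph. The other witness is symmetric. So these composites also form an invertibility set. ∎

Write $u\sim v$ if there is an invertible cell $u\to v$. By Lemma 1 this is an equivalence relation compatible with all compositions. For $m\ge1$, let $h_mC$ be the category whose objects are the $(m-1)$-cells and whose morphisms are the $\sim$-classes of $m$-cells. Denote its hom-sets by $[s,t]$.

*An $m$-cell $u$ is invertible if and only if it is an isomorphism in $h_mC$.* One direction is the definition. For the other, adjoining $u$ and a representative of its inverse to the set of all invertible cells gives an invertibility set.

**Lemma 2** (division). *Let $1\le j\le m$, let $a$ be an invertible $j$-cell, and let $s,t$ be parallel $(m-1)$-cells. Each of the whiskerings $x\mapsto a*_{j-1}x$ and $x\mapsto x*_{j-1}a$, when the boundaries match, maps $[s,t]$ bijectively onto the corresponding hom-set of $h_mC$.*

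*Proof.* We use induction on $m-j$, for both sides at once. If $j=m$, we are composing with an isomorphism of $h_mC$.

Let $j<m$. We treat left whiskering, the other side being symmetric, and write $*_{j-1}$ as juxtaposition. Put $e=\bar aa$, $\eta=\eta_a:1\to e$, $p=d_j^-s$ and $q=d_j^+t$. For $x:s\to t$, interchange gives
$$(\eta q)*_jx=\eta x=(ex)*_j(\eta p).$$
The $(j+1)$-cells $\eta q$ and $\eta p$ are invertible by Lemma 1. By induction, whiskering with them gives bijections from $[s,t]$ and from $[es,et]$, respectively, onto the same set. That set is $[s,et]$ if $j=m-1$, and $[\eta s,\eta t]$ otherwise. Hence $x\mapsto\bar aax$ is a bijection $[s,t]\to[es,et]$.

The same argument applies to $a\bar a$ and the pair $(as,at)$. So in
$$[s,t]\xrightarrow{\,a\,}[as,at]\xrightarrow{\,\bar a\,}[\bar aas,\bar aat]\xrightarrow{\,a\,}[a\bar aas,a\bar aat]$$
both composites of two consecutive maps are bijective. The middle map is then bijective, and so is the first. ∎

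## 3. Orientals

We use Steiner's description [7, 9]. Let $L$ be $\Delta[n]$ or one of its horns. For a face $\tau$ and a vertex $i$, put
$$\operatorname{sg}(i,\tau)=(-1)^{\#\{v\in\tau\,:\,v<i\}} .$$
The augmented chain complex of $L$ has the faces as a basis, with the empty face $\varnothing$ in degree $-1$, and
$$\partial\tau=\sum_{i\in\tau}\operatorname{sg}(i,\tau)\,(\tau\smallsetminus i).$$
A chain is *positive* if all its coefficients are $\ge0$.

An $m$-cell of the ω-category $\mathcal O(L)$ is a *table* $(u_j^-,u_j^+)_{0\le j\le m}$, whose $j$th column consists of positive $j$-chains, such that
$$\partial u_0^\alpha=\varnothing,\qquad \partial u_j^\alpha=u_{j-1}^+-u_{j-1}^-\quad(j\geq1),\qquad u_m^-=u_m^+ .$$
We call $u_m^\pm$ the *top chain*. Identities are formed by appending zero columns. The cell $d_j^\alpha u$ keeps the columns below $j$ and has top chain $u_j^\alpha$. Composition is $v*_ju=v+u-d_j^+u$.

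This construction applies to any augmented complex with a basis. It is functorial for chain maps that preserve augmentation and positivity. The $n$th *oriental* is $\mathcal O(\Delta[n])$.

The *atom* $\langle\rho\rangle$ of a nonempty face $\rho$ is the unique table with top chain $\rho$ whose two entries in each lower column have no common term. It is given by the familiar evenness rule (cf. [9, Proposition 5.6]):
$$\langle\rho\rangle_j^\alpha=\sum\{\tau\subseteq\rho:\ \dim\tau=j,\ \ \operatorname{sg}(i,\tau)=\alpha\text{ for all }i\in\rho\smallsetminus\tau\}.\tag{1}$$

To check (1), fix a proper $j$-face $\tau$ with missing vertices $i_1<\dots<i_l$. Let $\chi_p=1$ if the first $p$ of these have sign $\alpha$ and the others have sign $-\alpha$, and let $\chi_p=0$ otherwise. The face $\tau\cup i_p$ contributes $\alpha(\chi_p-\chi_{p-1})$ to the coefficient of $\tau$ in $\partial\langle\rho\rangle^\alpha_{j+1}$. The total is $\alpha(\chi_l-\chi_0)$, which is the coefficient of $\tau$ in $\langle\rho\rangle_j^+-\langle\rho\rangle_j^-$. The other conditions are immediate.

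We use the following standard result.

**Presentation by atoms** ([7, Theorem 6.1]; for horns, [9, 5.4, 5.7, 5.8]). *The ω-category $\mathcal O(L)$ is freely generated by its atoms. Thus every $j$-cell is a composite of $j$-dimensional atoms and identities, and an ω-functor out of $\mathcal O(L)$ amounts to choosing images for the atoms, in order of dimension, with the prescribed sources and targets. The ω-functors $\mathcal O(L)\to C$ correspond to the simplicial maps $L\to NC$, compatibly with restriction to faces.*

Given $f:\mathcal O(L)\to C$, a face $\tau$ is therefore marked exactly when $f\langle\tau\rangle$ is invertible. Degenerate simplices are marked, because a degeneracy kills the top chain and so sends the top atom to an identity.

**Lemma 3.** *If $u$ is a $j$-cell of $\mathcal O(L)$, $j\geq1$, whose top chain is a sum of marked faces, then $f(u)$ is invertible.*

*Proof.* Write $u$ as a composite of $j$-dimensional atoms and identities. Top chains add under composition, so every atom used belongs to a marked face. Apply Lemma 1. ∎

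## 4. The horn equation in closed form

Fix $n=m+1\ge2$ and $0\le k\le n$. Put $\sigma=[n]$, $\sigma_i=\sigma\smallsetminus i$ and $\varepsilon=(-1)^k$. Congruences are modulo 2.

**Proposition 4.** *There are $j$-cells $a_j^\pm$ of $\mathcal O(\Lambda^k[n])$, for $1\le j\le m$, such that*
$$d_m^\varepsilon\langle\sigma\rangle=a_m^+*_{m-1}\Big(\cdots *_1\big(a_1^+*_0\langle\sigma_k\rangle*_0a_1^-\big)*_1\cdots\Big)*_{m-1}a_m^- .\tag{2}$$
*The top chain $A_j^\alpha$ of $a_j^\alpha$ is a sum of $k$-admissible faces, and*
$$A_m^{\varepsilon}=\sum_{i<k,\ i\equiv k}\sigma_i,\qquad A_m^{-\varepsilon}=\sum_{i>k,\ i\equiv k}\sigma_i .\tag{3}$$

*Proof.* Let $u=d_m^\varepsilon\langle\sigma\rangle$ and $v=\langle\sigma_k\rangle$. Let $c$ be the cone on the vertex $k$:
$$c\tau=\operatorname{sg}(k,\tau)\,(\tau\cup k)\ \text{ if }k\notin\tau,\qquad c\tau=0\ \text{ if }k\in\tau .$$
This is the usual contraction of the simplex, so $\partial c+c\partial=\mathrm{id}$. Define
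$$A_{j+1}^\alpha=\alpha\,c(u_j^\alpha-v_j^\alpha)\qquad(0\le j\le m).$$
Note that $A_{m+1}^\alpha=0$, since every term of $u_m^\alpha-\sigma_k$ contains $k$.

*The top chains.* Let $j<m$. By (1), a face $\tau$ not containing $k$ occurs in $u_j^\alpha$ exactly when it occurs in $v_j^\alpha$ and $\operatorname{sg}(k,\tau)=\alpha$. Hence
$$A_{j+1}^\alpha=\sum\{\tau\cup k:\ \tau\text{ occurs in }v_j^\alpha,\ \operatorname{sg}(k,\tau)=-\alpha\}.\tag{4}$$
This chain is positive. For $\tau$ as in (4), the vertex $k$ has sign $-\alpha$ and every other missing vertex has sign $\alpha$. Two consecutive integers missing from $\tau$ have the same sign. So $\tau$ contains the neighbours of $k$, and $\tau\cup k$ is $k$-admissible.

For $\tau=\sigma\smallsetminus\{i,k\}$, the signs of $i$ and $k$ are $(-1)^i$ and $-\varepsilon$ when $i<k$. They are $-(-1)^i$ and $\varepsilon$ when $i>k$. So (4) gives (3).

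*The tables.* Put $W_0=0$ and $W_j=A_j^++A_j^-$ for $j\geq1$. The table equations for $u$ and $v$ give $c\partial(u_j^\alpha-v_j^\alpha)=W_j$. Applying $\mathrm{id}=c\partial+\partial c$ to $u_j^\alpha-v_j^\alpha$ therefore yields
$$u_j^\alpha=(v_j^\alpha+W_j)+\alpha\,\partial A_{j+1}^\alpha\qquad(0\le j\le m).\tag{5}$$
Define $g_j$ for $0\le j\le m$, and $a_{j+1}^\pm$ for $0\le j<m$, as follows.

| | columns $<j$ | column $j$ | columns $>j$ |
|---|---|---|---|
| $a_{j+1}^-$ | those of $u$ | $(u_j^-,\ v_j^-+W_j)$ | top chain $A_{j+1}^-$ |
| $g_j$ | those of $u$ | $(v_j^-+W_j,\ v_j^++W_j)$ | those of $v$ |
| $a_{j+1}^+$ | those of $u$ | $(v_j^++W_j,\ u_j^+)$ | top chain $A_{j+1}^+$ |

All entries are positive. By (5), we have $\partial(v_j^\alpha+W_j)=\partial u_j^\alpha$, and $\partial A_{j+1}^\alpha$ is the difference of the entries in column $j$ of $a_{j+1}^\alpha$. In column $j$ of $g_j$ the difference is $v_j^+-v_j^-$, as required. So all three are cells.

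The cells $a_{j+1}^\pm$ lie in the horn, since their top chains consist of proper faces containing $k$ and their other entries have degree at most $n-2$. Finally, the table shows that
$$g_0=v,\qquad g_{j+1}=a_{j+1}^+*_jg_j*_ja_{j+1}^-,$$
and (5) for $j=m$ gives $g_m=u$. This proves (2). ∎

For example, when $n=4$ and $k=2$, the nonzero chains (4) are $A_2^+=123$, $A_3^+=1234$ and $A_3^-=0123$.

Now let $f:\mathcal O(\Lambda^k[n])\to C$ be any horn. Put
$$s=f(d_{m-1}^-\langle\sigma_k\rangle),\quad t=f(d_{m-1}^+\langle\sigma_k\rangle),\quad a^\pm=f(a_m^\pm),\quad b=f(d_m^{-\varepsilon}\langle\sigma\rangle).$$
The cell $d_m^{-\varepsilon}\langle\sigma\rangle$ lies in the horn because its top chain is $\sum_{i\not\equiv k}\sigma_i$.

Let $F$ denote successive whiskering by $f(a_1^\pm),\dots,f(a_{m-1}^\pm)$, as in (2). It is the identity if $m=1$. We have
$$a^-:d_{m-1}^-b\to F(s),\qquad a^+:F(t)\to d_{m-1}^+b .$$
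The horn lacks only the atoms $\langle\sigma_k\rangle$ and $\langle\sigma\rangle$. So, by (2), **a filler is exactly a pair of cells**
$$x:s\to t,\qquad y:b\to a^+\circ F(x)\circ a^-,\tag{6}$$
with the direction of $y$ reversed when $k$ is odd. The filler is marked exactly when $y$ is invertible, and its $k$th facet is marked exactly when $x$ is invertible.

## 5. The nerve is a saturated complicial set

**Proposition 5.** *In this situation, suppose that the $k$-admissible faces of dimension $<m$ are marked.*

**(a)** *If those of dimension $m$ are also marked, the horn has a marked filler.*

**(b)** *Let $(x,y)$ be a marked filler, and suppose that $\sigma_i$ is marked for all $i\not\equiv k$. Then the following hold in $h_mC$.*

* *If $\sigma_i$ is marked for all $i<k$, then $x$ has a right inverse for even $k$, and a left inverse for odd $k$.*
* *If $\sigma_i$ is marked for all $i>k$, then $x$ has a left inverse for even $k$, and a right inverse for odd $k$.*

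**(c)** *If a filler is marked and all $\sigma_i$ with $i\ne k$ are marked, then $\sigma_k$ is marked.*

*Proof.* By Proposition 4 and Lemma 3, the cells $f(a_j^\pm)$ with $j<m$ are invertible. By interchange, $F$ is a functor from the full subcategory of $h_mC$ on the parallel cells $s,t$ to $h_mC$. By Lemma 2, this functor is **fully faithful**.

(a) Here $a^\pm$ are also invertible. By fullness there is $x:s\to t$ with
$$F(x)=(a^+)^{-1}\circ b\circ(a^-)^{-1}\quad\text{in }h_mC .$$
This says that an invertible $y$ as in (6) exists.

(b) The cell $b$ is invertible by Lemma 3. Since $y$ is invertible, $a^+\circ F(x)\circ a^-$ is an isomorphism in $h_mC$. If $a^+$ is invertible, then $F(x)$ has a right inverse, and so does $x$ by full faithfulness. Likewise, if $a^-$ is invertible, then $x$ has a left inverse. By (3) and Lemma 3, the first hypothesis makes $a^\varepsilon$ invertible and the second makes $a^{-\varepsilon}$ invertible.

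(c) By (b), $x$ has both a left and a right inverse. ∎

**Condition (H)** is (a) for $n\ge2$. For $n=1$, use a degenerate edge.

**Condition (T)** is (c), since $\sigma$ and the facets $\sigma_i$ with $|i-k|>1$ are $k$-admissible.

**Condition (S).** Take a simplex as in (S). For $R\subseteq[n]\smallsetminus Q$ and $I\subseteq\{0,1,2,3\}$, write $R_I=R\cup\{p+i:i\in I\}$. By hypothesis $R_{02}$ and $R_{13}$ are marked, and so is $R_I$ whenever $|I|\ge3$. We prove by induction on $|R|$ that $R_{12}$, $R_{01}$, $R_{23}$ and $R_{03}$ are marked.

These faces have dimension $m=|R|+1$. By induction, every face of dimension $<m$ containing two vertices of $Q$ is marked. We apply Proposition 5 to marked simplices $R_I$ with $|I|=3$, at a vertex belonging to $Q$. Its standing hypothesis holds, because that vertex has a neighbour in $R_I$ which also belongs to $Q$.

Let $k$ be the number of elements of $R$ below $p$.

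* In $R_{012}$, all facets are marked except possibly $R_{12}$ and $R_{01}$, numbered $k$ and $k+2$. The first case of (b), at $k$, gives the cell of $R_{12}$ an inverse on one side.
* In $R_{123}$, all facets are marked except possibly $R_{23}$ and $R_{12}$, numbered $k$ and $k+2$. The second case of (b), at $k+2$, gives the same cell an inverse on the other side.

So $R_{12}$ is marked. Now (c), applied in turn to $R_{012}$, $R_{123}$ and $R_{013}$, shows that $R_{01}$, $R_{23}$ and $R_{03}$ are marked. This proves (S), and with it the first assertion of Theorem B.

## 6. The converses

**Lemma 6.** *Let $e$ be an $m$-cell of $C$, with $m\ge1$. There is a horn $f:\mathcal O(\Lambda^2[m+1])\to C$ that sends every $m$-cell with top chain $\sigma_0$ to $e$, and every $m$-cell whose top chain does not involve $\sigma_0$ to an identity.*

*Proof.* Let $G$ be the complex with basis $e_j^\pm$ for $0\le j<m$ and $e_m=e_m^\pm$. Its differential is $\partial e_{j+1}^\pm=e_j^+-e_j^-$, and $e_0^\pm$ have augmentation $1$. A positive $(j+1)$-chain with coefficient sum $l$ has boundary $l(e_j^+-e_j^-)$. It follows that the only tables in $G$ are one for each basis element and their identities. They form the free ω-category on one $m$-cell, which we map to $C$ by $e$.

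It therefore suffices to find a chain map $q$ from the horn to $G$, preserving augmentation and positivity, with $q(\sigma_0)=e_m$ and $q(\sigma_i)=0$ for $i\ne0,2$.

Put $n=m+1$. Define integer cochains $\varphi_j$ of degree $j$ as follows.

* For $-1\le j\le m-2$, $\varphi_j$ is the indicator of the face $\{n-j,\dots,n\}$, which is $\varnothing$ for $j=-1$.
* $\varphi_{m-1}$ is the indicator of the two faces $\sigma\smallsetminus\{0,1\}$ and $\sigma\smallsetminus\{1,2\}$.

Let $\psi_j=\varphi_{j-1}\partial$ for $0\le j\le m$. For $j<m$, this is the indicator of the $j$-faces containing the last $j$ vertices. So $\psi_0=1$ and $0\le\varphi_j\le\psi_j$ for $0\le j<m$. Also
$$\psi_m(\sigma_0)=1,\qquad\psi_m(\sigma_1)=1-1=0,\qquad\psi_m(\sigma_i)=0\quad(i\ge3).$$
For a $j$-face $\tau$ of the horn, set
$$q(\tau)=\begin{cases}\varphi_j(\tau)\,e_j^++(\psi_j-\varphi_j)(\tau)\,e_j^-&\text{if }j<m,\\ \psi_m(\tau)\,e_m&\text{if }j=m.\end{cases}$$
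This preserves positivity and augmentation. Since $\psi_j\partial=0$, every $(j+1)$-face $\tau$ satisfies
$$q(\partial\tau)=\psi_{j+1}(\tau)(e_j^+-e_j^-)=\partial q(\tau).$$
So $q$ is the required chain map. ∎

**End of the proof of Theorem B.** If $C$ is $r$-trivial, all simplices of dimension $>r$ are marked by definition. Conversely, every $m$-cell $e$ with $m>r$ is the top cell of an $m$-simplex, namely the facet $\sigma_0$ of the horn in Lemma 6. If that simplex is marked, then $e$ is invertible. ∎

**Proof of Theorem A.**

(3)⇒(2). Admissible faces have dimension at least $1$, and at least $2$ for an inner horn. So (H) applies to all the required horns.

(2)⇒(1). This is immediate, since $\Lambda^2[m+1]$ is inner for $m>1$.

(1)⇒(3). Let $e:v\to w$ be an $m$-cell with $m>r$, and fill the horn of Lemma 6. Here $k=2$, so $A_m^+=\sigma_0$ by (3), and hence $a^+=e$. The cell $b$ is an identity, since it comes from the odd facets. Putting $e'=F(x)\circ a^-$ in (6), we obtain cells
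$$e':w\to v,\qquad y:1_w\to e\circ e' .\tag{7}$$

For $m$-cells with $m>r$, write $u\approx u'$ if there is any $(m+1)$-cell $u\to u'$. This relation is reflexive, transitive and compatible with $\circ$. It is symmetric by (7) in dimension $m+1$.

Consider the category of $(m-1)$-cells and $\approx$-classes of $m$-cells. By (7), every morphism in it has a right inverse, so it is a groupoid. Thus every cell $e$ of dimension $>r$ admits a cell $\bar e$ and cells $1\to\bar e\circ e$ and $1\to e\circ\bar e$. The cells of dimension $>r$ therefore form an invertibility set, and $C$ is $r$-trivial. ∎
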